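\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage[normalem]{ulem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}

\newcommand{\defn}[1]{\uline{#1}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\symDiff}{\mathbin\triangle}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\trop}{trop}

\begin{document}
\title{Generic quadrics and strong Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calvert, Dermenjian, Fink and Smith proved that the quadrics vanishing on a minuscule variety have a spanning set whose tropicalisation characterises strong Coxeter matroids.
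We give a short proof in which no quadric is computed: a generic basis of weight vectors works in every type.
The combinatorial half of the proof comes down to maximising a linear function on a subset of a cube and, in the remaining types, to Pythagoras' theorem.
\end{abstract}

\section{Introduction}

A vanishing sum cannot have exactly one nonzero term.
Each equation of a projective variety therefore restricts which sets of coordinates can be nonzero at one of its points, and this restriction is called the tropicalisation of the equation.
For the Pl\"ucker relations of a Grassmannian, these restrictions are the symmetric basis exchange axiom for matroids.

Grassmannians are the minuscule varieties of type~$A$.
Every minuscule variety $\bbG/\bbP\subset\proj(V_\lambda)$ has one coordinate for each weight of~$V_\lambda$, and the sets of weights that play the role of matroids are the Coxeter matroids \cite{BGW03}.
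Those obeying an analogue of symmetric exchange are called strong.
The purpose of this paper is to give a short proof of the following theorem of Calvert, Dermenjian, Fink and Smith.

\begin{theorem}[{\cite[Theorem 1.1]{CDFS25}}]\label{thm:main}
Let $\bbP$ be a minuscule parabolic subgroup of a simply connected complex semisimple group~$\bbG$, with associated weight~$\lambda$.
The space of quadrics cutting out $\bbG/\bbP\subset\proj(V_\lambda)$ has a spanning set $Q$ with the following property:
a set of weights of $V_\lambda$ satisfies the tropicalisation of every member of~$Q$ precisely when it is the vertex set of a strong Coxeter matroid.
\end{theorem}

Our set $Q$ is a basis, and it has the same description in all types: grade the quadrics by weight, and choose a generic basis of each graded piece.
To tropicalise it, we only need to know which monomials occur in \emph{some} quadric vanishing on $\bbG/\bbP$.
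This amounts to asking which coordinate lines lie in $\bbG/\bbP$, and the answer is that $x_\mu x_\nu$ occurs exactly when $\nu-\mu$ is neither zero nor a root.
Call such a pair of weights an antipode.
Then a set $M$ satisfies the tropicalisation of $Q$ if and only if each antipode in~$M$ has the same sum as another antipode in~$M$.

It remains to see that this condition is equivalent to strong exchange.
One direction is immediate.
For the other we use the classification of minuscule weights, but only to divide them into the two groups of Table~\ref{table:types}.
In the first group the weights are vertices of a cube, and one induction treats types $A$, $B$ and~$D$ together.
In the second the weights are so short that any rectangle they form has a root as a side.

Section~\ref{s:coxeter} fixes the definitions.
Section~\ref{s:characterising} contains the combinatorial half of the proof and Section~\ref{s:equations} the geometric half.
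Beyond textbook facts on roots and weights, the only result we quote is that $\bbG/\bbP$ is cut out by quadrics, which the statement of Theorem~\ref{thm:main} already presupposes.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Type & $\lambda$ & What we use & Treated in\\ \hline
$A_{n-1}$ & any $\lambda_k$ & weights are the $k$-subsets of $[n]$ & \\
$B_n$ & $\lambda_n$ & weights are all subsets of $[n]$ & Section~\ref{ss:cubes}\\
$D_n$ & $\lambda_{n-1},\lambda_n$ & weights are the subsets of $[n]$ of one parity & \\ \hline
$C_n$, $D_n$ & $\lambda_1$ & $|\lambda|^2=1$ & \\
$E_6$ & $\lambda_1,\lambda_6$ & $|\lambda|^2=4/3$ & Section~\ref{ss:short}\\
$E_7$ & $\lambda_7$ & $|\lambda|^2=3/2$ &
\end{tabular}
\caption{The minuscule fundamental weights \cite[Ch.~VI, Plates; Ch.~VIII, \S7.3]{Bou}. In the lower half, the shortest roots have squared length~$2$.}
\label{table:types}
\end{table}

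\subsection{Comparison to earlier work}

The proof in \cite{CDFS25} writes down $Q$ in each type.
It uses the Pl\"ucker relations in type~$A$, a long Clifford algebra calculation for the spin representations, and a computer for $E_6$ and~$E_7$.
Its combinatorial half relies on the exchange theorems of Brualdi \cite{Bru69} and Wenzel \cite{Wen93}, and on the face structure of the polytopes $2_{21}$ and~$3_{21}$.

Closest to our approach is the sequel \cite{CDFS26} by the same authors.
The idea of using equations of maximal support is theirs, as is the term ``peerless antipode''.
Their Theorem~A shows that a $\Delta$-matroid is strong if and only if it has no peerless antipode.
It also reconciles two versions of strong exchange that were used interchangeably in \cite{CDFS25}, by way of Wenzel's theorem and the Geelen--Murota lift to even $\Delta$-matroids \cite{Mur21}.
Their Theorem~B gives the type~$B$ case of our Proposition~\ref{prop:generic}, by tropicalising the explicit basis calculated in \cite{CDFS25}.

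Thus the statement of our combinatorial result, Theorem~\ref{thm:peerless}, is known type by type: see \cite{CDFS26} for cubes, where the matroid case is described as folklore, and \cite[Sections 3.3 and 3.4]{CDFS25} for the rest.
What we contribute is a direct proof of it, which uses no earlier exchange theorem, lift or face enumeration, and the type-free argument of Section~\ref{s:equations}, which replaces all the calculations with quadrics.

Two of our tools have other precedents.
Choosing a linear function to suit a minimal failure of exchange, as in Lemma~\ref{lem:cube}, is adapted from Murota's proofs of local exchange theorems; see \cite[Theorem 5.2.25]{Mur00} and \cite{Mur06}.
Lemma~\ref{lem:lines} is a form of the standard description of torus-stable curves in flag varieties \cite{Car94}, and its existence half can also be read off from the Casimir quadrics in the proof of \cite[Corollary 10.1.11]{Kum02}.

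The longer proof in \cite{CDFS25} does give information beyond Theorem~\ref{thm:main}, namely explicit coefficients and, for the cubes, equations of smaller support.
We do not recover these.
They are the equations used to define Coxeter Dressians in \cite{GKL25}, and we make no claim about that valuated setting.

\section{Coxeter matroids}\label{s:coxeter}

\subsection{Minuscule weights}

Fix a maximal torus of $\bbG$, with root system $\Phi$, Weyl group $W$ and $W$-invariant inner product $(\cdot,\cdot)$.
Write $s_\alpha$ for the reflection in the root~$\alpha$.
A fundamental weight $\lambda$ is \defn{minuscule} if the set of weights of the irreducible representation $V_\lambda$ is the single orbit $\Lambda=W\lambda$.
Equivalently,
\begin{equation}\label{eq:minuscule}
2(\mu,\alpha)/(\alpha,\alpha)\in\{-1,0,1\}\qquad\text{for all }\mu\in\Lambda,\ \alpha\in\Phi.
\end{equation}
In this case $V_\lambda$ has a basis of weight vectors $v_\mu$, one for each $\mu\in\Lambda$, and we write $x_\mu$ for the dual coordinates.
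The corresponding \defn{minuscule parabolic} $\bbP$ is the stabiliser of the point $[v_\lambda]\in\proj(V_\lambda)$, and we identify $\bbG/\bbP$ with the orbit of this point.

All simple factors of $\bbG$ but one act trivially on $V_\lambda$ and have roots orthogonal to~$\Lambda$.
So we may take $\bbG$ to be simple, and then $\lambda$ appears in Table~\ref{table:types}.
For weights that involve several factors, see Remark~\ref{rem:products}.

\subsection{Strong exchange}

Since $\Lambda$ lies on a sphere, every subset $M\subseteq\Lambda$ is the vertex set of the polytope $\conv M$, and we use the same names for the set and the polytope.
We call $M$ a \defn{Coxeter matroid} if each edge of $\conv M$ is parallel to a root.
It is \defn{strong} if each segment joining two points of $M$ is either parallel to a root, or is a diagonal of a parallelogram that has its vertices in $M$ and a side parallel to a root.
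(The empty set meets every condition in this paper vacuously.)

\begin{lemma}\label{lem:exchange}
If $\mu$ and $\mu+c\alpha$ lie in $\Lambda$, where $\alpha\in\Phi$ and $c\ne0$, then $\mu+c\alpha=s_\alpha\mu$ and $c=\pm1$.
Consequently, $M\subseteq\Lambda$ is a strong Coxeter matroid if and only if
\begin{equation}\label{eq:E}
\text{for all distinct }\mu,\nu\in M\text{ there is a root }\alpha\text{ with }\mu+\alpha,\ \nu-\alpha\in M. \tag{E}
\end{equation}
\end{lemma}

\begin{proof}
The equation $|\mu+c\alpha|^2=|\mu|^2$ gives $c=-2(\mu,\alpha)/(\alpha,\alpha)$, so the first claim follows from \eqref{eq:minuscule}.
Thus a difference of distinct points of $\Lambda$ that is parallel to a root is itself a root.
Hence \eqref{eq:E} restates the condition on segments, its two alternatives being $\alpha=\nu-\mu$ and $\alpha\neq\nu-\mu$.
This condition makes $M$ a Coxeter matroid, because a diagonal of a parallelogram in $M$ is not an edge of $\conv M$.
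\end{proof}

In \eqref{eq:E} the two new points are $s_\alpha\mu$ and $s_\alpha\nu$, and the mirror of $s_\alpha$ separates $\mu$ from~$\nu$.
Conversely, by \eqref{eq:minuscule}, reflection in any separating mirror moves $\mu$ and $\nu$ by opposite roots.
So \eqref{eq:E} is also the strong exchange property as formulated in \cite{BGW03}.

\section{Characterising strong Coxeter matroids by antipodes}\label{s:characterising}

\subsection{Preliminaries}

The \defn{tropicalisation} $\trop(F)$ of a polynomial $F$ in the variables $x_\mu$ is the formal sum, written with $\oplus$ and~$\odot$, of the monomials that have nonzero coefficient in~$F$.
A set $M\subseteq\Lambda$ \defn{satisfies} such a sum unless exactly one of its monomials has all its variables indexed by elements of~$M$.

An \defn{antipode} is an unordered pair $\{\mu,\nu\}$ of distinct elements of $\Lambda$ whose difference is not a root.
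A \defn{peer} of $\{\mu,\nu\}$ is a different antipode with the same sum.
An antipode contained in $M$ is \defn{peerless} if none of its peers is contained in~$M$.
Let $\cA_\sigma$ be the set of antipodes with sum~$\sigma$, and for each $\sigma$ with $\cA_\sigma\neq\emptyset$ define the \defn{antipode equation}
\[
f_\sigma=\bigoplus_{\{\mu,\nu\}\in\cA_\sigma}x_\mu\odot x_\nu .
\]
By definition, $M$ satisfies every $f_\sigma$ if and only if it has no peerless antipode.

\begin{theorem}\label{thm:peerless}
A set $M\subseteq\Lambda$ is a strong Coxeter matroid if and only if it has no peerless antipode.
\end{theorem}

\begin{proof}[Proof of the ``only if'' direction]
Let $\{\mu,\nu\}\subseteq M$ be an antipode and take $\alpha$ as in \eqref{eq:E}.
The pair $\{\mu+\alpha,\nu-\alpha\}=s_\alpha\{\mu,\nu\}$ is an antipode in $M$ with the same sum.
It is a different one, since $\alpha$ is neither $0$ nor $\nu-\mu$.
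\end{proof}

The next two subsections prove the ``if'' direction for the two halves of Table~\ref{table:types}.

\subsection{Cubes}\label{ss:cubes}

In the upper half of Table~\ref{table:types}, a translation turns the weights into the indicator vectors $e_I$ of the listed sets $I\subseteq[n]$, so we may regard $M$ as a family of sets.
The roots are the vectors $e_i-e_j$ in type~$A$, the vectors $\pm e_i\pm e_j$ in type~$D$, and the latter together with $\pm e_i$ in type~$B$, where $i\ne j$.
In all three types, therefore, two weights $I,J$ form an antipode exactly when $|I\symDiff J|\ge3$.
Any pair of sets with sum $e_I+e_J$ has the form $\{I\symDiff T,J\symDiff T\}$ with $T\subseteq I\symDiff J$.
So a family $M$ with no peerless antipode has the following property:
\begin{equation}\label{eq:P}
\text{if }I,J\in M\text{ and }|I\symDiff J|\ge3,\text{ then }I\symDiff T,\ J\symDiff T\in M\text{ for some }\emptyset\ne T\subsetneq I\symDiff J. \tag{P}
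\end{equation}
The two lemmas below apply to any family of subsets of $[n]$ satisfying \eqref{eq:P}.
The first has content only in type~$B$.

\begin{lemma}\label{lem:odd}
Let $M$ satisfy \eqref{eq:P}. If $I,J\in M$ and $|I\symDiff J|$ is odd, then $I\symDiff\{j\}\in M$ for some $j\in I\symDiff J$.
\end{lemma}

\begin{proof}
This is clear if $|I\symDiff J|=1$.
Otherwise, the two sets given by \eqref{eq:P} differ from $I$ in $T$ and in $(I\symDiff J)\setminus T$.
One of these differences has odd size. Replace $J$ by the corresponding set and use induction.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $M$ satisfy \eqref{eq:P}. For all $I,J\in M$ and $i\in I\symDiff J$ there is $j\in I\symDiff J$, possibly equal to~$i$, such that $I\symDiff\{i,j\}$ and $J\symDiff\{i,j\}$ lie in~$M$.
\end{lemma}

\begin{proof}
We use induction on the size of $S=I\symDiff J$.
If $|S|\le2$, take $\{i,j\}=S$.
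Now let $|S|\ge3$.
The family $\{Z\subseteq S: I\symDiff Z\in M\}$ inherits \eqref{eq:P}, so we may assume that $I=\emptyset$, that $J=S$, and that all members of $M$ are subsets of~$S$.
Suppose for a contradiction that the sets
\[
A=\{j\in S:\{i,j\}\in M\}\qquad\text{and}\qquad B=\{j\in S: S\setminus\{i,j\}\in M\}
\]
are disjoint.
Complementing every member of $M$ in $S$ preserves \eqref{eq:P} and interchanges $A$ and~$B$.

\smallskip
\emph{Step 1: we may assume that $A$ is a proper subset of $S\setminus\{i\}$.}
If neither $A$ nor $B$ is one, then each of them contains $i$ or equals $S\setminus\{i\}$.
By disjointness and symmetry, we may take $A=S\setminus\{i\}$ and $B=\{i\}$.
Then $S\setminus\{i\}$ lies in~$M$, but no set obtained from it by deleting one element does.
By Lemma~\ref{lem:odd}, every member of $M$ avoiding $i$ has the same parity as $S\setminus\{i\}$.
Since $\emptyset$ is such a member, $|S|$ is odd and $\{j\}\notin M$ for all $j\ne i$.
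Also $\{i\}\notin M$, because $i\notin A$.
This contradicts Lemma~\ref{lem:odd} for the pair $\emptyset,S$.

\smallskip
\emph{Step 2: a linear function.}
For $Z\subseteq S$ let $p(Z)=\sum_{j\in Z}p_j$, where
\[
p_i=1,\qquad p_j=-2\ \text{ for }j\in A,\qquad p_j=\frac{2|A|-1}{|S|-|A|-1}\ \text{ for all other }j.
\]
The denominator is positive by Step~1, and $p(S)=0$.
The fraction is positive if $A\ne\emptyset$, and is at least $-\frac12$ if $A=\emptyset$.
Hence, for every $j\in S$ including $j=i$,
\begin{equation}\label{eq:signs}
p(\{i,j\})<0\ \text{ if }j\in A,\qquad p(\{i,j\})>0\ \text{ if }j\notin A.
\end{equation}

\smallskip
\emph{Step 3: maximising it.}
By \eqref{eq:P}, $M$ contains a pair $T$, $S\setminus T$ of nonempty proper subsets of~$S$.
Their values sum to zero, so one of these values is at least $0=p(\emptyset)=p(S)$.
The maximum of $p$ on $M$ is therefore attained at some $Z\notin\{\emptyset,S\}$, and the inductive hypothesis applies to both pairs $\emptyset,Z$ and $Z,S$.
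\begin{itemize}
\item If $i\in Z$, the pair $\emptyset,Z$ gives $j\in Z$ with $j\in A$ and $Z\setminus\{i,j\}\in M$.
\item If $i\notin Z$, the pair $Z,S$ gives $j\in S\setminus Z$ with $j\in B$ and $Z\cup\{i,j\}\in M$. Here $j\notin A$.
\end{itemize}
In either case, \eqref{eq:signs} shows that the new member of $M$ has a larger value than~$Z$, a contradiction.
\end{proof}

For distinct $I,J\in M$, take any $i\in I\symDiff J$ and then $j$ as in Lemma~\ref{lem:cube}.
The weights $I$ and $I\symDiff\{i,j\}$ differ in one or two elements, so $\alpha=e_{I\symDiff\{i,j\}}-e_I$ is a root, and $e_J-\alpha=e_{J\symDiff\{i,j\}}$.
This is \eqref{eq:E}, so Theorem~\ref{thm:peerless} holds in these types.

\subsection{Cross polytopes and the exceptional types}\label{ss:short}

In the lower half of Table~\ref{table:types} we have $|\lambda|^2\le\frac32$, and the root lattice is $D_n$ (also in type~$C_n$), $E_6$ or~$E_7$.
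In these lattices every squared length is an even integer, and every vector of squared length~$2$ is a root \cite[Ch.~4]{CS99}.

Let $M$ have no peerless antipode, and let $\mu,\nu\in M$ be distinct.
If $\nu-\mu$ is a root, it serves as $\alpha$ in \eqref{eq:E}.
Otherwise $\{\mu,\nu\}$ has a peer $\{\mu',\nu'\}\subseteq M$.
The four points form a parallelogram inscribed in a sphere, hence a rectangle, whose sides $\mu'-\mu$ and $\nu'-\mu$ are nonzero vectors of the root lattice.
By Pythagoras' theorem,
\[
|\mu'-\mu|^2+|\nu'-\mu|^2=|\nu-\mu|^2\le4|\lambda|^2\le6 .
\]
Both terms on the left are positive even integers, so one of them, say the first, equals~$2$.
Then $\alpha=\mu'-\mu$ is a root with $\mu+\alpha=\mu'$ and $\nu-\alpha=\nu'$.
This proves \eqref{eq:E} and completes the proof of Theorem~\ref{thm:peerless}. \qed

\section{Equations from minuscule varieties}\label{s:equations}

We now show that the antipode equations are the tropicalisations of a basis of quadrics.
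Nothing in this section depends on the type.
Let $\cI$ be the vector space of quadratic forms on $V_\lambda$ that vanish on $\bbG/\bbP$.
We use the following theorem, which holds for the highest weight orbit in any irreducible representation of a complex semisimple group.

\begin{theorem}[Kostant; Lichtenstein \cite{Lic82}]\label{thm:quadrics}
The common zero set of $\cI$ in $\proj(V_\lambda)$ is $\bbG/\bbP$.
\end{theorem}

\subsection{Coordinate lines}

\begin{lemma}\label{lem:lines}
The monomial $x_\mu x_\nu$ occurs in some member of $\cI$ if and only if $\{\mu,\nu\}$ is an antipode.
\end{lemma}

\begin{proof}
Since $W$ is transitive on $\Lambda$, every coordinate point $[v_\mu]$ lies in $\bbG/\bbP$.
So no square $x_\mu^2$ occurs in any $F\in\cI$.
For $\mu\ne\nu$ it follows that $F(av_\mu+bv_\nu)$ is $ab$ times the coefficient of $x_\mu x_\nu$ in~$F$.
By Theorem~\ref{thm:quadrics}, this coefficient is zero for all $F\in\cI$ exactly when the line $L$ through $[v_\mu]$ and $[v_\nu]$ lies in $\bbG/\bbP$.
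We must show that this happens exactly when $\nu-\mu$ is a root.

Suppose that $\alpha=\nu-\mu$ is a root.
As $\Lambda$ lies on a sphere, $\mu$ and $\nu$ are the only weights in $\mu+\mathbb Z\alpha$.
So $v_\mu$ and $v_\nu$ span the standard representation of the $\mathrm{SL}_2$ associated to~$\alpha$.
This group is transitive on~$L$, whence $L\subseteq\bbG/\bbP$.

Conversely, suppose that $L\subseteq\bbG/\bbP$.
Then $v_\nu$ lies in the tangent space at $v_\mu$ to the cone over $\bbG/\bbP$.
Away from the origin this cone is the orbit $\bbG v_\mu$, so the tangent space is $\mathfrak g v_\mu$, where $\mathfrak g$ is the Lie algebra of~$\bbG$.
By the root decomposition of $\mathfrak g$, this space is spanned by weight vectors with weights in $\{\mu\}\cup(\mu+\Phi)$.
Hence $\nu-\mu\in\Phi$.
\end{proof}

\subsection{Generic quadrics}

\begin{proposition}\label{prop:generic}
The space $\cI$ has a basis $Q$ such that $\{\trop(F):F\in Q\}$ is the set of antipode equations.
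\end{proposition}

\begin{proof}
Give $x_\mu x_\nu$ the degree $\mu+\nu$.
As $\cI$ is stable under the maximal torus, it is the direct sum of its homogeneous pieces $\cI_\sigma$.
By Lemma~\ref{lem:lines}, the monomials that occur in members of $\cI_\sigma$ are exactly those indexed by~$\cA_\sigma$.
In particular, $\cI_\sigma\ne0$ if and only if $\cA_\sigma\ne\emptyset$.

Fix such a $\sigma$.
For each antipode in $\cA_\sigma$, the members of $\cI_\sigma$ that omit its monomial form a hyperplane.
Every $F\in\cI_\sigma$ outside these finitely many hyperplanes has $\trop(F)=f_\sigma$.
These $F$ span $\cI_\sigma$, because a complex vector space is not a finite union of proper subspaces.
Choose a basis of $\cI_\sigma$ among them, and let $Q$ be the union of these bases over all~$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Q$ from Proposition~\ref{prop:generic}.
A set $M\subseteq\Lambda$ satisfies the tropicalisations of all members of $Q$ if and only if it has no peerless antipode.
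By Theorem~\ref{thm:peerless}, this holds if and only if $M$ is a strong Coxeter matroid.
\end{proof}

\begin{remark}\label{rem:products}
As in \cite{CDFS25}, we have taken minuscule weights to be fundamental.
The theorem extends to any nontrivial $V_\lambda$ whose weights form one orbit, that is, to tensor products of minuscule representations of different simple factors.
Only the ``if'' direction of Theorem~\ref{thm:peerless} needs a further argument.

Let $\bbG=\bbG_1\times\bbG_2$, write weights as orthogonal sums $\mu=\mu_1+\mu_2$, and let $M$ have no peerless antipode.
An antipode with a peer is not an edge of $\conv M$, so each edge is parallel to a root and changes only one component.
Given $\mu,\nu\in M$, let $z\in M$ maximise $(\mu_1,z_1)+(\nu_2,z_2)$.
No edge at $z$ increases either summand, so $z$ maximises both, and $z=\mu_1+\nu_2$.
Thus $M$ is the product of its projections $M_1$ and~$M_2$.
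Since second components lie on a sphere, a peer in $M$ of an antipode in $M_1+\mu_2$ again lies in $M_1+\mu_2$.
So $M_1$, and likewise $M_2$, has no peerless antipode.
By induction on the number of simple factors both satisfy \eqref{eq:E}, and then so does~$M$.
\end{remark}

\end{document}
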